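\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\re}{\,\textrm{Re}\,}
\newcommand{\im}{\,\textrm{Im}\,}
\newcommand{\Tr}{\,\textrm{Tr}\,}
\newcommand{\mt}{\tilde m}
\newcommand{\snu}{\tilde\nu}
\newcommand{\sN}{\tilde N}

\begin{document}

\title{Seesaw Interferometry at Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In a low-scale seesaw with a sterile sneutrino LSP, the decay rates of the NLSP measure the sterile masses and the moduli of the neutrino Yukawa couplings. They say nothing about the phases, or about sterile states above threshold. We show that both become measurable when the left-handed sneutrinos are the NLSPs. These oscillate into their antiparticles at a rate naturally comparable to their width, and the oscillation interferes with each monochromatic line $\snu\to Z\sN_j$. At tree level we obtain the square of every Yukawa coupling, phase included, in closed form in terms of decay-time distributions. The formula holds for any number $n\geq2$ of accessible sterile sneutrinos and uses no neutrino data, so colliders alone predict the mass parameter $|m_{ee}|$ of double $\beta$ decay. For almost every Yukawa matrix, one combination of the two neutrino mass splittings fixes the remaining signs. All $7n-3$ seesaw parameters are then known, and the mixing angles, the lightest mass, and the Dirac and Majorana phases are predictions. We also prove that the mass and couplings of one sterile sneutrino too heavy to produce are generically fixed by the same measurements together with neutrino oscillation data.
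\end{abstract}

\maketitle

\section{Introduction}

The type I seesaw \cite{seesaw} traces neutrino masses to $n$ gauge singlets. Its supersymmetric form is
\be
W=\lambda_{aj}L_aN_jH_u+\frac12M_jN_jN_j ,
\ee
where $a=e,\mu,\tau$ and $M_j>0$. Up to an overall sign, the active neutrino mass matrix is
\be
m=yy^T,\qquad y_{aj}=\frac{v_u\lambda_{aj}}{\sqrt{M_j}} .
\ee
After rephasing the three lepton doublets there are $7n-3$ parameters, namely $n$ masses, $3n$ moduli and $3n-3$ phases. Only nine combinations appear in $m$.

If the $M_j$ lie near the weak scale, a sterile sneutrino $\sN_j$ can be the LSP, and the small Yukawa couplings make the NLSP long-lived \cite{deGouvea}. Cheung, Hall and Pinner \cite{CHP} observed that each $\sN_j$ then produces a line in the NLSP decay spectrum, whose position gives $M_j$ and whose strengths give $|\lambda_{aj}|$. They used this seesaw spectroscopy to formulate an order of magnitude test of the seesaw and an exclusion bound. They also identified what it leaves out: the phases of $\lambda$, and every sterile state heavier than the NLSP.

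Related work on sterile neutrinos shows how far the moduli can be pushed. They obey phase-independent inequalities \cite{EGN,Qamar}. Combined with low-energy data they can in principle determine the model for $n=2$ \cite{n2}. For $n=3$, Drewes, Georis, Klari\'c and Wendels \cite{DGKW} found that they can suffice to fix all 18 parameters, if every light neutrino parameter other than the Majorana phases is supplied. This strategy does not need supersymmetry, but it spends the neutrino data on determining the phases, and it cannot go further. Oscillations, the absolute mass scale and double $\beta$ decay offer eight numbers, while $n=4$ has nine phases. For $n\geq5$ even a complete knowledge of $m$ leaves a continuum of solutions. Moreover, the mass of an unobserved singlet can never be found this way, since rescaling $M_j\to\zeta^2M_j$ and $\lambda_{aj}\to\zeta\lambda_{aj}$ leaves $m$ unchanged.

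In this paper we show that the phases can be measured directly, in the model of \cite{CHP}, if the left-handed sneutrinos are the NLSPs. Suppose a sneutrino $\snu_a$ is produced with known flavor and lepton number. It can reach the line $Z\sN_j$ either directly or after oscillating into $\snu_a^*$. When the two mass eigenstates have equal widths, the resulting CP asymmetry is
\be
\mathcal{A}_{aj}(t)=D_j\,\sin\phi_{aj}\,\sin|\Delta_a|t .
\label{eq:asym}
\ee
Here $|\Delta_a|$ is the mass splitting, $D_j$ is generically of order one, and
\be
\phi_{aj}-\phi_{ak}=\arg\left(\lambda_{aj}^2/\lambda_{ak}^2\right).
\label{eq:phases}
\ee
The phases of the soft terms cancel, and the differences in \Eq{eq:phases} are twice the $3n-3$ physical phases of the seesaw. Because each new singlet brings its own line, the method works for every $n$. We call it seesaw interferometry.

Several ingredients are well known. Sneutrino--antisneutrino mixing was introduced in \cite{HKK,GH} and treated in detail for the high-scale seesaw in \cite{DHR}. Interference between mixing and decay is the standard tool of $B$ physics \cite{Sanda}, and the use of entangled pairs goes back to \cite{Lipkin}; see also \cite{GGR}. The closest precedent is the work of Chun \cite{Chun}, who derived time-dependent sneutrino asymmetries of the form of \Eq{eq:asym} and applied them to R-parity violation, finding effects of up to a few percent for $\snu_\tau$. Davidson and Ibarra \cite{DI} mentioned sneutrino--antisneutrino oscillations as a possible probe of high-scale seesaw phases. The scalar couplings that interfere below are those of soft leptogenesis \cite{soft}. To our knowledge, the line-by-line measurement of the Yukawa phases and the reconstruction that follows from it are new.

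In Section 2 we compute the mixing and decay matrices and show that three sets of observables determine the seesaw. In Section 3 we obtain these observables from decay-time distributions and estimate the size of the effects. We conclude in Section 4.

\section{Interference Signals}

As in \cite{CHP}, we neglect the soft masses and $B$-terms of the singlets. We take the other soft terms to conserve lepton flavor, with trilinear couplings $A\lambda_{aj}$, as is appropriate for gauge mediation. The $M_j$ are assumed to be resolvable. We work to leading order in $\lambda$ and, except where stated, at tree level.

Let us first see why the choice of NLSP matters. At $\lambda=0$ the theory conserves the three lepton numbers and $n$ parities, $N_j\to-N_j$. Any decay distribution of a state with definite lepton numbers is therefore invariant under $\lambda_{aj}\to e^{i\theta_a}(\pm)_j\lambda_{aj}$. The only invariant quadratic monomials are the $|\lambda_{aj}|^2$. Hence no such distribution depends on the phases at order $\lambda^2$, to any order in the MSSM couplings. To escape this conclusion, the decaying state must be a coherent superposition of different lepton numbers, degenerate to order $\lambda^2$. Barring an accident, this requires a particle and its own antiparticle, which must be neutral in order to mix. The left-handed sneutrino is the only MSSM superpartner that qualifies.

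We thus take the three $\snu_a$, with masses $\mt_a$, to be co-NLSPs, as can occur in general gauge mediation \cite{KT}. The charged lepton Yukawa couplings split the flavors by far more than their widths, so each flavor is a separate two-state system. We often drop the index $a$.

The $F$-terms of $N_j$ and $H_u$, together with the $A$-term, give the mass mixing
\be
V\supset d_{j}\,\snu\,\big(M_j\sN_j^*+X\sN_j\big)+\textrm{h.c.},
\label{eq:V}
\ee
where $d_j=v_u\lambda_{aj}$ and $X=A-\mu^*\cot\beta$. We assume $X\neq0$. Both $\snu$ and $\snu^*$ then mix with both $\sN_j$ and $\sN_j^*$.

Write a general state as $\psi_1|\snu\rangle+\psi_2|\snu^*\rangle$, and for any complex number $z$ define
\be
[z]=\begin{pmatrix}0&z^*\\ z&0\end{pmatrix}=\sigma_1\re z+\sigma_2\im z .
\ee
By CPT, the effective Hamiltonian has the form
\be
H=\mt+\frac12[\Delta]-\frac i2\big(\Gamma+[g]\big).
\label{eq:H}
\ee
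The transition $\snu\to\snu^*$ proceeds through $\sN_j$ or $\sN_j^*$, and each contributes $d_j^2M_jX/(\mt^2-M_j^2)$ to the mass squared matrix. Dividing by $2\mt$ gives $H_{21}$, so
\be
\Delta=\frac{2X}{\mt}\sum_{j=1}^n\frac{d_j^2M_j}{\mt^2-M_j^2}.
\label{eq:Delta}
\ee
This sum includes the states above threshold. For $M_j\gg\mt$ it reduces to $|\Delta|=2|Xm_{aa}|/\mt$, in agreement with \cite{GH}.

Next we compute the decays to a $Z$. By \Eq{eq:V}, the gauge eigenstate $\snu^*$ contains the sterile admixture
\be
-\sum_j\frac{d_j\,(M_j\sN_j^*+X\sN_j)}{\mt^2-M_j^2}.
\ee
We insert this in the coupling of the $Z$ to the current $\frac i2g_Z(\snu^*\partial\snu-\snu\,\partial\snu^*)$, which is odd under $\snu\leftrightarrow\snu^*$. Up to a common factor $g_Z\,p\cdot\epsilon^*/(\mt^2-M_j^2)$, where $p$ is the NLSP momentum, the amplitudes are
\bea
\mathcal M(Z\sN_j)&\propto&\psi_1d_jM_j-\psi_2d_j^*X^*,\nonumber\\
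\mathcal M(Z\sN_j^*)&\propto&\psi_1d_jX-\psi_2d_j^*M_j .
\label{eq:amps}
\eea
Let $q_j$ be the $Z$ momentum in the NLSP frame. We use $\sum|p\cdot\epsilon|^2=\mt^2q_j^2/m_Z^2$ and $m_Z^2=g_Z^2v^2/2$, with $v=174$ GeV. The two final states form a single line, and the sum of their rates is $\psi^\dagger\Gamma_j\psi$ with
\be
\Gamma_j=\gamma_j-[z_j],
\label{eq:Gj}
\ee
where
\bea
\gamma_j&=&\kappa_j\,|d_j|^2\,(M_j^2+|X|^2),\nonumber\\
z_j&=&2\kappa_j\,d_j^2\,M_jX,\nonumber\\
\kappa_j&=&\frac{q_j^3}{4\pi v^2(\mt^2-M_j^2)^2}.
\label{eq:gz}
\eea
The cross terms of the two amplitudes add, so the interference survives even though the sterile sneutrino is unobserved. Its relative size is
\be
D_j=\frac{|z_j|}{\gamma_j}=\frac{2M_j|X|}{M_j^2+|X|^2},
\label{eq:D}
\ee
which exceeds $0.6$ whenever $M_j$ and $|X|$ are within a factor of three of each other. All other channels, including decays to Higgs bosons and gravitinos, enter what follows only through $\Gamma$ and $g$.

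In Section 3 we show how to measure, for each flavor,
\be
\gamma_j,\qquad s_j=\im(z_j\Delta^*),\qquad G_{jk}=\re(z_jz_k^*).
\label{eq:obs}
\ee
For now we take these quantities, and the masses $\mt_a$ and $M_j$ of the accessible states, as given. The phase of $X$ appears in $z_j$ and $\Delta$ only through the product $Xd_j^2$. It can be absorbed in an unphysical overall phase of $d$, so we set $X>0$.

\subsection{Phasing the Seesaw}

Suppose that all $n\geq2$ sterile sneutrinos are accessible, $M_j<\mt_a-m_Z$. The data give $D_j=\sqrt{G_{jj}}/\gamma_j$. Subtracting the relations $M_j^2+X^2=2M_jX/D_j$ for two lines gives
\be
X=\frac{M_1^2-M_2^2}{2\,(M_1/D_1-M_2/D_2)} .
\label{eq:X}
\ee
Thus no knowledge of $A$, $\mu$ or $\tan\beta$ is needed.

Mixing and decay are governed by the same couplings. Comparing \Eq{eq:Delta} with \Eq{eq:gz}, we find
\be
\Delta=\sum_jr_jz_j,\qquad r_j=\frac{4\pi v^2(\mt^2-M_j^2)}{\mt\,q_j^3},
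\label{eq:polygon}
\ee
where the positive numbers $r_j$ depend only on measured masses. The complex numbers $r_jz_j$ and $-\Delta$ therefore form a closed polygon, much as products of CKM elements form the unitarity triangle. It follows that
\be
\re(z_j\Delta^*)=(Gr)_j,\qquad|\Delta|^2=r^TGr .
\label{eq:re}
\ee
Assume $\Delta\neq0$, and use the phase of $L_a$ to make $\Delta$ positive. Then $z_j=[(Gr)_j+is_j]/|\Delta|$. Since $z_j=2\kappa_jM_j^2Xy_{aj}^2$, we arrive at our main formula,
\be
y_{aj}^2=\frac{(Gr)_j+i\,s_j}{2\kappa_jM_j^2X\,\sqrt{r^TGr}}\,,
\label{eq:main}
\ee
with the right-hand side evaluated for flavor $a$. \emph{Collider data determine the square of every entry of $y$, up to the three unphysical lepton phases.} There is no discrete ambiguity in \Eq{eq:main}. The angle in \Eq{eq:asym} is $\phi_{aj}=\arg(z_j/\Delta)$, which gives \Eq{eq:phases}.

In particular, the diagonal entries
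\be
|m_{aa}|=\Big|\sum_jy_{aj}^2\Big|
\ee
follow with no input from neutrino experiments. For $a=e$ this is the mass parameter of neutrinoless double $\beta$ decay, including any cancellation among the singlets.

\subsection{Reconstructing the Seesaw}

It remains to take square roots. The candidates are $y'_{aj}=\sigma_{aj}y_{aj}$ with $\sigma_{aj}=\pm1$. Flipping a whole row or column is a field redefinition, so there are $2^{3n}/2^{n+2}=4^{n-1}$ physically distinct sign choices. To choose among them we use
\bea
Q&=&(\Delta m_{21}^2)^2+(\Delta m_{31}^2)^2+(\Delta m_{32}^2)^2\nonumber\\
&=&3\Tr\HH^2-(\Tr\HH)^2,\qquad\HH=mm^\dagger .
\eea
This number is already measured. \emph{For almost every Yukawa matrix, only the true choice of signs reproduces $Q$.} Here and below, ``almost every'' means outside a set of Lebesgue measure zero, at any fixed values of the masses.

To prove this, fix a sign matrix $\sigma$ that is not a product of row and column flips. It has rows $a,b$ and columns $j,k$ with
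\be
\sigma_{aj}\sigma_{ak}\sigma_{bj}\sigma_{bk}=-1 .
\label{eq:minor}
\ee
The difference $Q(y')-Q(y)$ is a polynomial in the real and imaginary parts of $y$, so we need only show that it is not identically zero. Set these four entries of $y$ to one and all others to zero. The two nonzero rows of $y$ are equal, so the neutrino masses are $(4,0,0)$ and $Q=512$. The two nonzero rows of $y'$ are orthogonal, so the masses are $(2,2,0)$ and $Q=32$. The difference therefore vanishes only on a set of measure zero. As there are finitely many $\sigma$, the claim follows.

All the $M_j$ and $v_u\lambda_{aj}$ are now known, which makes $7n-3$ parameters. Only one low-energy number has been used, and only to make a discrete choice. The ratio of the mass splittings, their ordering, the lightest mass, the three angles, the Dirac phase and the Majorana phases are all predicted.

\subsection{Completing the Seesaw}

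Now suppose that only the first $n-1\geq2$ sterile sneutrinos are accessible, while $M_n>\mt$. In this subsection we neglect the small differences among the $\mt_a$ in kinematic factors. \Eq{eq:X} still holds, and \Eq{eq:Delta} becomes
\be
\Delta_a=\frac{2X}{\mt}\Big(\sum_{j<n}f_j\,y_{aj}^2-u_a^2\Big),
\label{eq:hidden}
\ee
where
\be
f_j=\frac{M_j^2}{\mt^2-M_j^2},\quad u_a=\frac{y_{an}}{\sqrt\xi},\quad\xi=1-\frac{\mt^2}{M_n^2}.
\ee
The neutrino mass matrix is
\be
m_{ab}=\sum_{j<n}y_{aj}y_{bj}+\xi\,u_au_b .
\label{eq:mxi}
\ee
The hidden state is the missing side of the polygon. It is weighted differently in \Eq{eq:hidden} and \Eq{eq:mxi}, and this is what reveals its mass. \emph{For almost every Yukawa matrix, the observables in \Eq{eq:obs} and neutrino oscillation data determine $M_n$ and the whole of $y$ uniquely, up to field redefinitions.}

We first list the solutions allowed by the collider data. Viewed as vectors in the plane, the visible $z_j$ are generically not collinear. Their Gram matrix $G$ fixes them up to a common rotation or reflection, and the $s_j$ then fix $\Delta$. A rotation is a rephasing of $L_a$. The reflection acts as
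\be
(z_j,\Delta)\to(z_j^*,-\Delta^*).
\ee
A candidate solution thus consists of a set $\RR$ of reflected flavors, signs $\sigma_{aj}$, and a value $\xi'$. For $a\notin\RR$ it has $y'_{aj}=\sigma_{aj}y_{aj}$ and $u'_a=\sigma_{an}u_a$. For $a\in\RR$, \Eq{eq:hidden} gives $y'_{aj}=\sigma_{aj}y_{aj}^*$ and $u'_a=w_a^*$, where $w_a$ is either root of
\be
w_a^2+u_a^2=2\sum_{j<n}f_j\,y_{aj}^2 .
\label{eq:quadric}
\ee

Oscillations measure the differences $\HH_{aa}-\HH_{bb}$ and the moduli $|\HH_{ab}|^2$ for $a\neq b$. Fix $\RR$ and $\sigma$, and let $F$ be any polynomial in these observables. A viable $\xi'$ must be a common root of the polynomials $Q'(\xi')-Q$ and $F'(\xi')-F$, where primes refer to the candidate. The first is a quartic with leading coefficient $2(\sum_a|u_a'|^2)^4$. The resultant of the two is a polynomial in the real and imaginary parts of $y$, $u$ and $w$. It is nonzero at any point where $u'\neq0$ and there is no common complex root.

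A single such point is enough. Away from its vertex, the quadric in \Eq{eq:quadric} is a connected complex manifold, and it covers the space of $(y_{aj},u_a)$ at most twice. A real polynomial that is nonzero somewhere on a product of these quadrics and linear spaces is therefore nonzero for almost every $y$ and $u$. We now give a point for each of three cases. The flavors $a,b,c$ are distinct, and unlisted entries of $y$ and $u$ vanish.

(i) \emph{$\RR$ contains a flavor $a$.} Take $y_{a1}=1$, $u_a=\sqrt{2f_1}$ and $u_b=1$. Then $u'_a=0$ and $|u'_b|=1$, so $m'$ is diagonal and $\HH'_{ab}=0$ for all $\xi'$. The true value is $\HH_{ab}=\xi u_a(1+\xi u_a^2+\xi)>0$. For $F=|\HH_{ab}|^2$ there is no root at all.

(ii) \emph{$\RR$ is empty and $\sigma$ is not a product of row and column flips.} Then $\sigma_{aj}\sigma_{an}$ depends on $a$ for some $j$, so \Eq{eq:minor} holds for some $a,b,j$ with $k=n$. Take $y_{aj}=y_{bj}=u_a=u_b=1$ and
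\be
F=(\HH_{aa}-\HH_{cc})^2-|\HH_{ab}|^2 .
\ee
The true value is $F=0$. Up to field redefinitions, the candidate has $\HH'_{aa}=2\xi'^2+2$ and $\HH'_{ab}=2\xi'^2-2$, so $F'=16\xi'^2$. At the only root, $\xi'=0$, we have $Q'=32$, whereas $Q=32(1+\xi)^4$.

(iii) \emph{$\RR$ is empty and $\sigma$ is a product of row and column flips.} The root $\xi'=\xi$ is the true solution, so we divide both polynomials by $\xi'-\xi$ before forming the resultant. Take $y_{a1}=u_a=u_b=1$ and $F=\HH_{aa}-\HH_{bb}$. Then $F'=1+2\xi'$, and the quotient is the constant 2.

There are finitely many choices of $\RR$ and $\sigma$, so for almost every Yukawa matrix only the true solution survives. This proves the claim, with $M_n=\mt/\sqrt{1-\xi}$.

Two lines are thus enough to determine all 18 parameters of the $n=3$ seesaw. The proof uses only CP-even oscillation data, so the sign of the Dirac phase remains a prediction, as do the absolute mass scale and the Majorana phases. The sensitivity to $M_n$ falls as $\mt^2/M_n^2$, so in practice a very heavy singlet would yield $y_{an}$ and a lower bound on its mass.

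\subsection{Excluding the Seesaw}

Interferometry replaces the exclusion bound of \cite{CHP} by equalities. If the observed lines make up the entire sterile sector, then \Eq{eq:polygon} implies, for each flavor,
\be
\sum_jr_js_j=\im(\Delta\Delta^*)=0 .
\label{eq:sumrule}
\ee
This sum rule has no free parameters and does not involve $G$. A violation signals a source of lepton number violation beyond the observed lines, even if that source is too heavy to produce. Similarly, \Eq{eq:re} requires
\be
s_j^2+(Gr)_j^2=G_{jj}\;r^TGr .
\ee

The assumptions on the soft terms can be tested as well, since \Eq{eq:D} must hold for every line and flavor with a single value of $X$. For example, a flavor-diagonal soft mass for $\sN_j$ would move the line while leaving $D_j$ and \Eq{eq:phases} unchanged. The degeneracy of sterile neutrinos and sneutrinos, which had to be assumed in \cite{CHP}, can therefore be checked.

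Once these tests are passed, the question is settled by a finite calculation. The observed singlets account for the neutrino data if and only if one of the $4^{n-1}$ square roots of \Eq{eq:main} reproduces them.

\section{Seesaw Interferometry}

We now show how the observables in \Eq{eq:obs} are measured. We begin with the sizes of the effects, which depend on the Higgs channel as well.

In the decoupling limit, the coupling to $h$ follows from multiplying \Eq{eq:V} by $1+h/\sqrt2v$ and including the $D$-term vertex $h|\snu|^2$. The amplitudes are those of \Eq{eq:amps} with a relative plus sign. Hence the line $h\sN_j$ is described by \Eq{eq:Gj} with the opposite sign of $[z_j]$ and with $\kappa_j$ replaced by
\be
\kappa_j^h=\frac{q_j^h}{16\pi v^2\mt^2}\left(1-\frac{m_Z^2\cos2\beta}{\mt^2-M_j^2}\right)^2 ,
\ee
where $q^h_j$ is the Higgs momentum. Far above threshold $\kappa_j^h\simeq\kappa_j$, so the two channels add in $\Gamma$ and cancel in $g$. If one line dominates, then
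\bea
\Gamma&\simeq&\frac{|y_{aj}|^2M_j(M_j^2+X^2)(\mt^2-M_j^2)}{16\pi v^2\mt^3},\\
x\equiv\frac{|\Delta|}{\Gamma}&\simeq&\frac{D_j}{(1-M_j^2/\mt^2)^2}\left(\frac{1.2\textrm{ TeV}}{\mt}\right)^2 .
\eea
The Yukawa coupling cancels in $x$, and the scale that remains is $\sqrt{16\pi}\,v$. A TeV sneutrino therefore oscillates by about a radian before it decays, without any tuning. For $\mt=1$ TeV, $M_j=X=100$ GeV and $|y_{aj}|^2=0.02$ eV, we find $c\tau\simeq8$ mm and $x\simeq1.6$. Cancellations among several lines can reduce $x$.

In this example $\Gamma\simeq3\times10^{-5}$ eV, while the muon Yukawa coupling splits $\snu_e$ from $\snu_\mu$ by an amount of order a keV or more. This justifies treating the flavors separately. We also need decays from one flavor to another to be slow. Their widths scale as $g_Z^4(\delta\mt)^5/10^3m_\chi^4$, which is negligible for splittings $\delta\mt\lesssim1$ GeV and TeV gauginos.

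The displaced vertices also supply the kinematics. Two vertices give the directions of both NLSPs. Unless these are collinear in the transverse plane, momentum balance against the prompt particles gives both momenta \cite{kin}. At a lepton collider, energy conservation covers the collinear case too. The proper time $t$ and the line, $M_j^2=(p-p_Z)^2$, are then known in each event. We divide the rest of the discussion according to whether the lepton number of the NLSP is known at production.

\subsection{Tagged NLSPs}

In the prompt decay $\tilde\chi^+\to\ell_a^+\snu_a$ and its conjugate, the charged lepton tags both the flavor and the lepton number. Let $E(t)=e^{-iHt}$. The decay rates into line $j$, per tagged $\snu$ and per tagged $\snu^*$, are the diagonal entries $R_j(t)$ and $\bar R_j(t)$ of $E^\dagger\Gamma_jE$. At $t=0$ both equal $\gamma_j$, and the total decay rate is $\Gamma$. The derivative of $E^\dagger\Gamma_jE$ at $t=0$ is
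\be
\frac i2\big([\Delta]\Gamma_j-\Gamma_j[\Delta]\big)-\frac12\big\{\Gamma+[g],\Gamma_j\big\}.
\ee
The first term equals $s_j\sigma_3$, and the second has no $\sigma_3$ component. For any $g$, therefore,
\be
R_j(t)-\bar R_j(t)=2s_jt+\mathcal O(t^2),
\ee
which determines $s_j$.

The full time dependence is also simple. Define $\eta=\Delta-ig$ and $\Omega^2=\eta\,(\Delta^*-ig^*)$, and let $C=\cos(\Omega t/2)$ and $S=\sin(\Omega t/2)/\Omega$. A tagged $\snu$ evolves to $\psi=e^{-\Gamma t/2}(C,-i\eta S)$ up to a phase, so
\bea
R_j(t)&=&e^{-\Gamma t}\Big[\gamma_j\big(|C|^2+|\eta|^2|S|^2\big)\nonumber\\
&&\qquad-2\im\big(z_j^*\eta\,SC^*\big)\Big].
\label{eq:R}
\eea
The rate $\bar R_j$ follows by conjugating $z_j$, $\Delta$ and $g$. For $g=0$, the ratio $(R_j-\bar R_j)/(R_j+\bar R_j)$ is \Eq{eq:asym}.

To gauge the statistics required, take $g=0$ and $\mathcal N$ tagged events in one line, and let $\varepsilon=\pm1$ be the tag. The mean of $\varepsilon\sin|\Delta|t$ is $D_j\sin\phi_j$ times $\langle\sin^2|\Delta|t\rangle=2x^2/(1+4x^2)$, and its variance per event is at most $\langle\sin^2|\Delta|t\rangle$. With $|\Delta|$ known and perfect reconstruction, this estimator has error
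\be
\delta(D_j\sin\phi_j)\leq\sqrt{\frac{1+4x^2}{2x^2\mathcal N}} .
\ee
For $x=1$, an error of $0.1$ takes about 250 events.

If the two eigenstates have different widths, tagged events also determine $G$. Suppose that $\im\Omega^2=-2\re(\Delta g^*)$ is nonzero and that the $z_j$ are not collinear. Then \Eq{eq:R} is a combination of four distinct exponentials, with rates $\Gamma\pm\im\Omega$ and $\Gamma\pm i\re\Omega$. The first two are present whenever $D_j<1$, since $\Gamma_j$ is then positive definite, and at most one line has $D_j=1$. In terms of the eigenvectors $\psi_\pm=(\Omega,\pm\eta)$, the last two have coefficients proportional to
\be
\psi_+^\dagger\Gamma_j\psi_-=\gamma_j\big(|\Omega|^2-|\eta|^2\big)-2i\im(z_j\eta^*\Omega)
\ee
and its conjugate. This cannot vanish for all $j$. The distributions therefore fix $\Omega^2$ up to conjugation. Given $\Omega^2$, the functions $|C|^2$, $|S|^2$, $\re SC^*$ and $\im SC^*$ are linearly independent, so a fit returns $|\eta|$ and every $z_j^*\eta$. Conjugating $\Omega^2$ sends each $z_j^*\eta$ to minus its conjugate, which leaves $G_{jk}$ unchanged. This method loses power far above threshold, where $g\ll\Gamma$. There we turn to untagged events.

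\subsection{Untagged NLSPs}

Drell--Yan production through a virtual $Z$ has an amplitude proportional to the difference of the two momenta. The pair is thus created in the entangled state
\be
\frac1{\sqrt2}\big(|\snu\rangle|\snu^*\rangle-|\snu^*\rangle|\snu\rangle\big).
\ee
In this state the expectation value of $O_1\otimes O_2$ is $\frac12(\Tr O_1\Tr O_2-\Tr O_1O_2)$. Evolving both particles for the same proper time multiplies the state by $\det E$, whose modulus squared is $e^{-2\Gamma t}$. The joint rate into lines $j$ and $k$ at equal times is therefore
\be
P_{jk}(t,t)=e^{-2\Gamma t}\big(\gamma_j\gamma_k-G_{jk}\big),
\label{eq:pair}
\ee
for any $\Delta$ and $g$. The observed rate is a sum over flavors, with weights fixed by the gauge couplings and the $\mt_a$. When the three widths $\Gamma_a$ are distinct, the three exponentials are linearly independent, and \Eq{eq:pair} gives $G$ for each flavor.

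There is no need to select equal times in practice. For $g=0$ and $\Delta>0$, the evolution leaves $\sigma_1$ fixed and rotates $\sigma_2$ into $\sigma_3$, so
\bea
P_{jk}(t_1,t_2)&=&\gamma_j\gamma_k\,e^{-\Gamma(t_1+t_2)}\Big[1-D_jD_k\cos\phi_j\cos\phi_k\nonumber\\
&&-D_jD_k\sin\phi_j\sin\phi_k\cos\Delta(t_1-t_2)\Big].\qquad
\eea
Integrating over both times replaces the last cosine by $1/(1+x^2)$. The correlation is of order one, and it persists as $x\to0$. Tagged events thus supply the sines of the phases and untagged pairs supply the cosines.

We have established what these distributions determine, and have not attempted a detector study or a recast of existing displaced vertex searches. A real measurement must separate $Z$ from $h$, resolve the lines, and distinguish direct pairs from those fed by charged slepton decays. It will need thousands of reconstructed events, which for TeV sneutrinos probably calls for a future collider. Loop corrections to \Eq{eq:gz}, \Eq{eq:Delta} and $m$ must be included at the percent level, and sooner if the seesaw involves large cancellations.

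\section{Conclusion}

We have shown that the two gaps in seesaw spectroscopy can be filled when the left-handed sneutrinos are the NLSPs. Interference between oscillation and decay gives the square of every Yukawa coupling through \Eq{eq:main}, for any number of accessible singlets, and the neutrino mass splittings generically fix the remaining signs. The oscillation is also sensitive to singlets above threshold, and one such state can be reconstructed completely. By the symmetry argument of Section 2, no other MSSM superpartner gives access to the phases at leading order, barring accidental degeneracies.

These measurements bear on leptogenesis as well. The CP-odd invariants $\im[(\lambda^\dagger\lambda)_{jk}^2]$ and their flavored counterparts are not fixed by the low-energy mass matrix, but here they are determined in both magnitude and sign. The phase of $X$ cancels from our observables, so mechanisms that rely on CP violation in the soft terms, such as the one proposed in \cite{CHP}, would need a separate probe. For a mechanism driven by the Yukawa couplings, the CP violation that enters the calculation of the baryon asymmetry would be a measured quantity.

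\begin{thebibliography}{99}

\bibitem{seesaw}
P.~Minkowski, Phys.\ Lett.\ B {\bf 67}, 421 (1977);
T.~Yanagida, in {\it Proceedings of the Workshop on the Unified Theory and the Baryon Number in the Universe} (KEK, 1979);
M.~Gell-Mann, P.~Ramond and R.~Slansky, in {\it Supergravity} (North-Holland, 1979).

\bibitem{deGouvea}
A.~de Gouv\^ea, S.~Gopalakrishna and W.~Porod, arXiv:hep-ph/0606296.

\bibitem{CHP}
C.~Cheung, L.~J.~Hall and D.~Pinner, ``Seesaw Spectroscopy at Colliders,'' arXiv:1103.3520.

\bibitem{EGN}
G.~Engelhard, Y.~Grossman and Y.~Nir, arXiv:hep-ph/0702151.

\bibitem{Qamar}
K.~Qamar, arXiv:2612.38394.

\bibitem{n2}
P.~Hern\'andez, M.~Kekic, J.~L\'opez-Pav\'on, J.~Racker and J.~Salvado, arXiv:1606.06719;
M.~Drewes, B.~Garbrecht, D.~Gueter and J.~Klari\'c, arXiv:1609.09069.

\bibitem{DGKW}
M.~Drewes, Y.~Georis, J.~Klari\'c and A.~Wendels, arXiv:2407.13620.

\bibitem{HKK}
M.~Hirsch, H.~V.~Klapdor-Kleingrothaus and S.~G.~Kovalenko, Phys.\ Lett.\ B {\bf 398}, 311 (1997).

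\bibitem{GH}
Y.~Grossman and H.~E.~Haber, Phys.\ Rev.\ Lett.\ {\bf 78}, 3438 (1997).

\bibitem{DHR}
A.~Dedes, H.~E.~Haber and J.~Rosiek, arXiv:0707.3718.

\bibitem{Sanda}
A.~B.~Carter and A.~I.~Sanda, Phys.\ Rev.\ D {\bf 23}, 1567 (1981);
I.~I.~Bigi and A.~I.~Sanda, Nucl.\ Phys.\ B {\bf 193}, 85 (1981).

\bibitem{Lipkin}
H.~J.~Lipkin, Phys.\ Rev.\ {\bf 176}, 1715 (1968).

\bibitem{GGR}
M.~Gronau, Y.~Grossman and J.~L.~Rosner, Phys.\ Lett.\ B {\bf 508}, 37 (2001).

\bibitem{Chun}
E.~J.~Chun, arXiv:hep-ph/0105157.

\bibitem{DI}
S.~Davidson and A.~Ibarra, arXiv:hep-ph/0104076.

\bibitem{soft}
Y.~Grossman, T.~Kashti, Y.~Nir and E.~Roulet, arXiv:hep-ph/0307081;
G.~D'Ambrosio, G.~F.~Giudice and M.~Raidal, arXiv:hep-ph/0308031.

\bibitem{KT}
A.~Katz and B.~Tweedie, arXiv:0911.4132.

\bibitem{kin}
S.~Chang and M.~A.~Luty, arXiv:0906.5013;
M.~Park and Y.~Zhao, arXiv:1110.1403;
G.~Cottin, arXiv:1801.09671.

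\end{thebibliography}

\end{document}
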